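\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}

\title[The blowup profile of an exponential system]{Universality and sharp asymptotics of the blowup profile for a reaction-diffusion system with exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the system
$$\partial_t u=\Delta u+e^{pv},\qquad \partial_t v=\mu\Delta v+e^{qu},\qquad p,q,\mu>0,$$
Ghoul, Nguyen and Zaag constructed a solution on $\RN$ that blows up at a time $T$ and approaches an explicit profile with an error $O(s^{-1/2})$, where $s=|\ln(T-t)|$. We prove that for every solution approaching this profile the error is equivalent to an explicit multiple of $\ln s/s$, and we give a corrected profile valid in a full neighborhood of the singularity. We also show that the profile is universal. If $N=1$, it is the profile of every nonconstant, even, nonincreasing blowup solution, for all $p,q,\mu$, with no assumption on the blowup rate or on monotonicity in time. If $N\ge2$, a nonconstant radially nonincreasing blowup solution has this profile if and only if it is nondecreasing in time near the singularity.
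\end{abstract}

\maketitle

\section{Introduction.}

This paper is concerned with the Cauchy problem in $\RN$
\begin{equation}\label{PS}
\left\{\begin{array}{ll}
\partial_t u=\Delta u+e^{pv},\quad&\partial_t v=\mu\Delta v+e^{qu},\\
u(\cdot,0)=u_0,&v(\cdot,0)=v_0,
\end{array}\right.\qquad p,q,\mu>0.
\end{equation}
Throughout, each of $u_0,v_0$ is bounded from above and is the sum of a bounded function and a Lipschitz function. This covers bounded data and the logarithmically decreasing data of \cite{GNZ}. A contraction argument gives a unique maximal solution whose difference with the free heat evolution of the data is bounded, locally in time. We always assume that its existence time $T$ is finite, so that it is unbounded from above as $t\to T$.

\subsection{Motivation.}
Set
$$s=-\ln(T-t),\qquad z=\frac{x-a}{\sqrt{(T-t)s}},\qquad b=\frac1{2(\mu+1)},$$
and
$$\mathcal E_1(t)=\Big\|p(T-t)e^{qu}-\frac1{1+b|z|^2}\Big\|_{L^\infty(\RN)},\qquad
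\mathcal E_2(t)=\Big\|q(T-t)e^{pv}-\frac1{1+b|z|^2}\Big\|_{L^\infty(\RN)}.$$
The main theorem of Ghoul, Nguyen and Zaag \cite[Theorem 1.1]{GNZ} provides, by a topological argument, a solution that blows up only at $a$ and satisfies $\mathcal E_1+\mathcal E_2\le Cs^{-1/2}$. It also gives the leading term of the final profile. Let us say that a solution \emph{has the standard profile at $a$} if
\begin{equation}\label{P}\tag{P}
\mathcal E_1(t)+\mathcal E_2(t)\to0\quad\text{as }t\to T.
\end{equation}
We address two questions. What is the true rate of convergence in \eqref{P}? Which solutions satisfy \eqref{P}? For the second one, the natural class is given by the condition
\begin{equation}\label{R}\tag{R}
u_0,v_0\ \text{are radial, nonincreasing in }|x|,\text{ and not both (a.e.) constant.}
\end{equation}

\subsection{Earlier work and main results.}
For the scalar equation $\partial_tu=\Delta u+e^u$, the profile and its logarithmic corrections go back to the formal expansions of Dold \cite{D}. Bressan \cite{Br} constructed stable solutions with this profile. Herrero and Vel\'azquez \cite{HV} obtained it in one dimension for solutions with a single maximum, and Bebernes and Bricher \cite{BB} studied the radial case. Global upper estimates for radially decreasing solutions are due to Souplet \cite{S}. Chabi \cite{C1,C2} has recently found the space-time profile, up to a factor $1+o(1)$, of radially decreasing, time-increasing solutions for wide classes of scalar nonlinearities.

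The classification results just quoted rely on a weighted energy or on the zero number, and neither is known to be available for \eqref{PS} when $\mu\ne1$. For the system, single point blowup was proved by Friedman and Giga \cite{FG} when $\mu=N=1$. Souplet and Tayachi \cite{ST} proved it for all $\mu$ and $N$, for radially decreasing solutions that satisfy the type I bound $e^{qu}+e^{pv}\le C/(T-t)$. They established this bound for a class of time-increasing solutions, and pointed out that the non-monotone case is open \cite[Remarks 1.2(b)]{ST}. These two papers do not determine the profile.

Our first result answers the first question. It needs no symmetry, and it applies in particular to the solutions of \cite{GNZ}. Put
$$\kappa=(N+2)\frac{1+\mu^2}{(1+\mu)^2},\qquad \ell=\ell(x,t)=\big|\ln\big(T-t+|x-a|^2\big)\big|.$$

\begin{theorem}[Sharp description of the standard profile]\label{th1}
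Let $N\ge1$ and $p,q,\mu>0$. Every solution satisfying \eqref{P} has the following properties.

\noindent$(i)$ It is bounded from above outside any neighborhood of $a$, and it converges on $\RN\setminus\{a\}$ to a smooth pair $(u^*,v^*)$ as $t\to T$.

\noindent$(ii)$ As $(x,t)\to(a,T)$, both $pe^{qu(x,t)}$ and $qe^{pv(x,t)}$ are equal to
\begin{equation}\label{sharp}
\Big(1+O\Big(\frac1\ell\Big)\Big)\left[T-t+\frac{b|x-a|^2}{\ell-\kappa\ln\ell}\right]^{-1}.
\end{equation}
Moreover, $\partial_tu=(1+O(1/\ell))e^{pv}$ and $\partial_tv=(1+O(1/\ell))e^{qu}$.

\noindent$(iii)$ For $i=1,2$, as $t\to T$,
$$\mathcal E_i(t)=\frac{1+\kappa}4\,\frac{\ln s}s+O\Big(\frac1s\Big).$$

\noindent$(iv)$ As $x\to a$, both $pe^{qu^*(x)}$ and $qe^{pv^*(x)}$ are equal to
$$\frac{2\big|\ln|x-a|\big|-\kappa\ln\big|\ln|x-a|\big|+O(1)}{b|x-a|^2}.$$
\end{theorem}

In dimension one, the second question has a complete answer in the class \eqref{R}.

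\begin{theorem}[Universality in dimension one]\label{th2}
Let $N=1$ and $p,q,\mu>0$. Every blowup solution whose data satisfy \eqref{R} has the standard profile at $0$. In particular it is of type I, and all the conclusions of Theorem \ref{th1} hold.
\end{theorem}

In higher dimensions we obtain a necessary and sufficient condition.

\begin{theorem}[Characterization in all dimensions]\label{th3}
Let $N\ge1$ and $p,q,\mu>0$. A blowup solution whose data satisfy \eqref{R} has the standard profile at $0$ if and only if $\partial_tu\ge0$ and $\partial_tv\ge0$ in $\{|x|<\rho\}\times(T-\rho,T)$ for some $\rho>0$. This is the case whenever $|x|^2e^{qu_0}$ and $|x|^2e^{pv_0}$ are nondecreasing in $|x|$.
\end{theorem}

\begin{remark}
We do not use the construction of \cite{GNZ}. Theorem \ref{th3} replaces it by explicit data, such as $qu_0=pv_0=e^{-|x|^2}$, which blow up by comparison with the ODE. The error in \eqref{sharp} is optimal, since the proof gives $p(T-t)e^{qu(a,t)}=1+\frac{N\mu}{(1+\mu)s}+O(s^{-2}\ln s)$.
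\end{remark}

\begin{remark}
Theorem \ref{th2} is false for $3\le N\le9$. Indeed, for $\mu=1$ and $pe^{qu}=qe^{pv}$ the system reduces to the scalar equation, which has nonconstant, radially decreasing self-similar blowup solutions in these dimensions \cite{ET}. We do not know whether Theorem \ref{th2} holds for $N=2$.
\end{remark}

\subsection{Strategy of the proofs.}
There are three ingredients.

\smallskip
\noindent\textit{(i) Uniform bounds on derivatives.} In similarity variables, the derivatives of order $k$ are $O(s^{-k/2})$ in the whole space. Diffusion then becomes a small source term in a transport equation, and the profile is governed by an ODE for a Hessian matrix at the origin. No spectral decomposition is needed. Uniform estimates of this kind, and their use to reach the final profile, are due to Merle and Zaag \cite{MZ} for the scalar equation with a power nonlinearity.

\smallskip
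\noindent\textit{(ii) A criterion for the ODE rate.} The linearized system is cooperative and has a positive solution $h$ with data $(1,1)$. The Laplacian of the solution is a supersolution, a fact which also underlies the type I estimates of \cite{FM,ST}. We show that if the time derivative dominates $h$ at the origin, then the solution blows up there like the ODE.

\smallskip
\noindent\textit{(iii) Verification of the criterion for $N=1$.} As in the rising sun lemma of F.~Riesz, we select a time before which two Gaussian averages have grown slowly. At that time we test the generator of the scaling against the adjoint linearized flow. The two components are estimated differently, according to which one diffuses faster.

\smallskip
Section \ref{sec:set} fixes the setting. Section \ref{sec:main} deduces the theorems from three propositions, which correspond to (i)--(iii) and are proved in Sections \ref{sec:inner}--\ref{sec:1d}.

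\section{Setting of the problem and a formal approach.}\label{sec:set}

We take $a=0$ and put $u_1=qu+\ln p$, $u_2=pv+\ln q$, $(d_1,d_2)=(1,\mu)$ and $i'=3-i$. Then
\begin{equation}\label{sys}
\partial_tu_i=d_i\Delta u_i+e^{u_{i'}},\qquad i=1,2.
\end{equation}
We write $d=\frac{d_1+d_2}2$, $\delta=\frac{d_1-d_2}2$ and $\bar d=\max(d_1,d_2)$, so that $b=\frac1{4d}$. After a small shift of the initial time, all spatial derivatives of positive order are bounded on $\RN\times[0,T']$ for each $T'<T$. Under \eqref{R}, the $u_i$ are radial, and Duhamel's formula gives $-\partial_ru_i/r>0$ for $r=|x|\ge0$. The positive constants $c,C$ may depend on the solution.

\subsection{The linearized system.}
For a pair $\xi=(\xi_1,\xi_2)$ let
$$(\Pc\xi)_i=\partial_t\xi_i-d_i\Delta\xi_i-e^{u_{i'}}\xi_{i'}.$$
This operator is cooperative, so the comparison principle holds for functions of polynomial growth. Differentiating \eqref{sys}, we see that the pairs
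\begin{equation}\label{Z}
\partial_tu_i\qquad\text{and}\qquad Z_i=2+x\cdot\nabla u_i+2(t-t_*)\partial_tu_i\quad(t_*\in\mathbb R)
\end{equation}
solve $\Pc\xi=0$, and that
\begin{equation}\label{lap}
\big(\Pc(\Delta u_1,\Delta u_2)\big)_i=e^{u_{i'}}|\nabla u_{i'}|^2.
\end{equation}
Let $h$ be the solution of $\Pc h=0$ with $h(0)=(1,1)$. Then $h_i\ge1$. Starting from $(1,1)$ at a later time changes $h$ by at most bounded factors.

\begin{lemma}\label{lem:prod}
Assume \eqref{R}. If $\phi$ is radially nonincreasing and $\partial_t\phi\le d_i\Delta\phi$ for $i=1,2$, then $\Pc(\phi h)\le0$.
\end{lemma}
\begin{proof}
By Picard iteration, the $h_i$ are radially nonincreasing. Hence
$(\Pc(\phi h))_i=h_i(\partial_t\phi-d_i\Delta\phi)-2d_i\nabla\phi\cdot\nabla h_i\le0$.
\end{proof}

\subsection{Similarity variables.}
Following \cite{GK}, let $y=x/\sqrt{T-t}$ and $w_i(y,s)=u_i(x,t)-s$. Then
\begin{equation}\label{w}
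\partial_sw_i=\Lc_iw_i+e^{w_{i'}}-1,\qquad\Lc_i=d_i\Delta-\tfrac12y\cdot\nabla.
\end{equation}
Let $D_k(s)$ be the supremum of $|\partial_\nu^kw_i(y,s)|$ over $y$, $i$ and unit vectors $\nu$.

\begin{lemma}\label{lem:reg}
If $w_1,w_2$ are bounded from above, then $D_k$ is bounded for each $k\ge1$.
\end{lemma}
\begin{proof}
By Duhamel's formula,
$$\|\nabla u_i(t)\|_\infty\le C+C\int_0^t(t-t')^{-1/2}(T-t')^{-1}dt'\le C(T-t)^{-1/2}.$$
If the claim holds up to order $k$, then $\|\nabla^ke^{u_i(t)}\|_\infty\le C(T-t)^{-1-k/2}$. Duhamel's formula on $[2t-T,t]$, with one derivative on the kernel, gives the order $k+1$.
\end{proof}

Let $\Dc=\partial_s+\frac12y\cdot\nabla$. Its characteristics are the lines $x=\text{const}$. We introduce
$$G=e^{-(w_1+w_2)/2},\qquad\omega=\frac{w_1-w_2}2,\qquad\Omega=e^{w_1}-e^{w_2}=\frac{2\sinh\omega}G.$$
As observed in \cite{ST}, $e^{w_1}$ and $e^{w_2}$ have the same quadratic reaction term. From \eqref{w} we get
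\begin{gather}
(\Dc+1)\Omega=d_1e^{w_1}\Delta w_1-d_2e^{w_2}\Delta w_2,\label{Om}\\
\Dc G=G-1+R,\qquad R=1-\cosh\omega+d\Delta G-d\frac{|\nabla G|^2}G-\delta G\Delta\omega.\label{G}
\end{gather}
The central object is the symmetric matrix $B(s)=\frac12\nabla^2G(0,s)$, which satisfies $B'=\frac12\nabla^2R(0,s)$. Formally, the ansatz $G\approx1+y\cdot By$, $\omega\approx0$ gives $B'\approx-4dB^2$. The solution $B=\frac bsI$ is the standard profile, and the cubic term of the ODE will produce the logarithmic correction. This is made rigorous in Section \ref{sec:inner}.

\section{Proofs of the theorems, assuming three propositions.}\label{sec:main}

\begin{proposition}[The blowup region]\label{pr:inner}
Assume either \eqref{P}, or \eqref{R} together with $w_i(0,s)\to0$ for $i=1,2$. Then $D_k(s)=O(s^{-k/2})$ for each $k\ge1$, and for each $K>0$,
\begin{equation}\label{inner}
e^{-w_i(y,s)}=1+\frac{b|y|^2}{s-(1+\kappa)\ln s}+O\Big(\frac1s\Big)\qquad\text{for }|y|\le K\sqrt s.
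\end{equation}
\end{proposition}

\begin{proposition}[A criterion for the ODE rate]\label{pr:crit}
Assume \eqref{R}, and suppose that for $t$ close to $T$,
\begin{equation}\label{crit}
\partial_tu_i(0,t)\ge c\,h_i(0,t)-C,\qquad i=1,2.
\end{equation}
Then $w_i(0,s)\to0$ for $i=1,2$.
\end{proposition}

\begin{proposition}[Dimension one]\label{pr:1d}
If $N=1$, then \eqref{R} implies \eqref{crit}.
\end{proposition}

\subsection{Proof of Theorem \ref{th1}.}
For fixed $x$, the function $W(s)=\max_iw_i(xe^{s/2},s)$ satisfies $W'\le e^W-1+C/s$, because $D_2=O(1/s)$. By \eqref{P}, if $s_0$ is large and $|x|\ge\frac12\sqrt{s_0}e^{-s_0/2}$, then $W(s_0)\le-c$. Hence $W$ falls below $-\ln8$ in a bounded time, and
\begin{equation}\label{decay}
W(s)\le C-\tfrac34(s-s_0)\qquad\text{for }s\ge s_0,
\end{equation}
with $C$ independent of $x$ and $s_0$.

We shall also use a local form of Duhamel's estimate. Suppose that $\partial_\tau f-d_i\Delta f=g$ in $\RN\times[0,1)$, with $|f(0)|\le1$ and $|g|\le(1-\tau)^{-2}$. Then, for $\theta\ne1$,
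\begin{equation}\label{loc}
|g|\le(1-\tau)^{-\theta}\ \text{for }|\xi|\le r\quad\Longrightarrow\quad|f|\le C\big(1+(1-\tau)^{1-\theta}\big)\ \text{for }|\xi|\le r-1.
\end{equation}
Indeed, the region $|\xi|>r$ contributes at most $C\int_0^1(1-\tau)^{-2}e^{-c/(1-\tau)}d\tau$.

\smallskip
\noindent\textit{The regular region.} For each $\rho>0$, \eqref{decay} gives $e^{u_i}\le C(T-t)^{-1/4}$ for $|x|\ge\rho$. By \eqref{loc}, suitably rescaled, $u_i-e^{d_it\Delta}u_i(0)$ is bounded for $|x|\ge2\rho$. Interior regularity now gives $(i)$.

\smallskip
\noindent\textit{The blowup region.} If $|y|^2\le s$, then $\ell=s-\ln(1+|y|^2)$, so that
$$\ell-\kappa\ln\ell=s-(1+\kappa)\ln s+\ln\frac s{1+|y|^2}+o(1).$$
Since $\frac{|y|^2}s\ln\frac s{1+|y|^2}$ is bounded, \eqref{inner} gives \eqref{sharp}. The claim on the time derivatives follows from $D_2=O(1/s)$.

\smallskip
\noindent\textit{The intermediate region.} For small $x_0\ne0$, define $s_0$ large by $|x_0|^2=s_0e^{-s_0}$, and let $t_0=T-e^{-s_0}$. It remains to prove $(ii)$ at $(x_0,t)$ for $t\ge t_0$. The functions
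$$\tilde u_i(\xi,\tau)=u_i(x_0+e^{-s_0/2}\xi,\ t_0+e^{-s_0}\tau)-s_0$$
solve \eqref{sys} for $0\le\tau<1$. We have everywhere
$$e^{\tilde u_i}\le C(1-\tau)^{-1},\qquad|\nabla^k\tilde u_i|\le Cs_0^{-k/2}(1-\tau)^{-k/2}\quad(k=1,2),$$
and \eqref{decay} gives $e^{\tilde u_i}\le C(1-\tau)^{-1/4}$ for $|\xi|\le4$. We apply \eqref{loc} to $s_0^{1/2}\nabla\tilde u_i$ with $\theta=\frac34$, and to $s_0\nabla^2\tilde u_i$ with $\theta=\frac54$. This yields
$$|\nabla\tilde u_i|\le Cs_0^{-1/2},\qquad|\nabla^2\tilde u_i|\le Cs_0^{-1}(1-\tau)^{-1/4}\qquad\text{for }|\xi|\le3.$$
A second application, with $\theta=\frac12$, gives $|\nabla^2\tilde u_i(0,\tau)|\le C/s_0$. Thus at $\xi=0$, using \eqref{inner} for the initial values,
$$\partial_\tau\tilde u_i=e^{\tilde u_{i'}}+O(s_0^{-1}),\qquad\tilde u_i|_{\tau=0}=-\ln(1+X_0)+O(s_0^{-1}),\qquad X_0=\frac{bs_0}{s_0-(1+\kappa)\ln s_0}.$$
Since $X_0\to b>0$, Gronwall's lemma gives $\tilde u_i(0,\tau)=-\ln(1-\tau+X_0)+O(1/s_0)$ uniformly on $[0,1)$. Here $\ell-\kappa\ln\ell=s_0-(1+\kappa)\ln s_0+O(1)$, and $(ii)$ follows.

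\smallskip
\noindent\textit{Conclusion.} Letting $t\to T$ in $(ii)$ gives $(iv)$. With $X=b|z|^2$, we claim that uniformly in $\RN$,
$$e^{w_i}=\frac1{1+X}-(1+\kappa)\frac{\ln s}s\frac X{(1+X)^2}+O\Big(\frac1s\Big).$$
For $|z|\le1$ this is \eqref{inner}. For $1\le|z|^2\le s$ it follows from $(ii)$, because $\ell-\kappa\ln\ell=s-(1+\kappa)\ln s+O(1+\ln|z|)$. For $|z|^2\ge s$ all the terms are $O(1/s)$, by $(i)$ and $(ii)$. As $\max X/(1+X)^2=\frac14$, we obtain $(iii)$.\qed

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}.}
Under \eqref{R}, estimate \eqref{inner} for all $K$ implies \eqref{P}, by monotonicity in $|x|$. Hence \eqref{R} and \eqref{crit} imply \eqref{P}, by Propositions \ref{pr:inner} and \ref{pr:crit}. Theorem \ref{th2} thus follows from Proposition \ref{pr:1d}.

The necessity in Theorem \ref{th3} is contained in Theorem \ref{th1}$(ii)$. If $|x|^2e^{u_i}$ is nondecreasing in $|x|$ at the original initial time $t_*$ for $i=1,2$, then comparison gives
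$$u_i\big(\lambda x,t_*+\lambda^2(t-t_*)\big)+2\ln\lambda\le u_i(x,t)\qquad\text{for }0<\lambda<1,$$
so that $Z_i\ge0$. It therefore suffices to prove \eqref{crit} when one of the pairs in \eqref{Z}, call it $\xi$, is nonnegative in $\{|x|<\rho\}\times(T-\rho,T)$.

Since the solution blows up at $0$, $\xi$ does not vanish identically there. By the strong maximum principle and the coupling, both components of $\xi$ are positive for $|x|<\rho$ at some time $t_1<T$. Let $\varphi>0$ be the first Dirichlet eigenfunction of the ball $\{|x|<\rho/2\}$, with eigenvalue $\lambda_1$. Lemma \ref{lem:prod} and comparison give $\xi\ge c\,e^{-\bar d\lambda_1t}\varphi h$ in this ball for $t\ge t_1$. At $x=0$ this implies \eqref{crit}.\qed

\section{Analysis in the blowup region.}\label{sec:inner}

We prove Proposition \ref{pr:inner}. Under either hypothesis,
\begin{equation}\label{H1}
\sup_yw_i(y,s)\to0\quad\text{and}\quad w_i(0,s)\to0,
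\end{equation}
and, for large $s$,
\begin{equation}\label{H2}
G(y,s)\le21\ \text{ and }\ |y'|\le|y|\quad\Longrightarrow\quad G(y',s)\le22.
\end{equation}
Fix $s_1\ge1$ such that $e^{w_i}\le\frac98$ for $s\ge s_1$. Since $w_i\le1$, Taylor's formula gives Glaeser's inequality: for $\lambda\ge0$,
\begin{equation}\label{Gl}
\nabla^2w_i(\cdot,s)\ge-\lambda I\quad\Longrightarrow\quad|\nabla w_i|^2\le2\lambda(1-w_i).
\end{equation}

\subsection{Bounds on the derivatives.}

\noindent\textit{Step 1: $D_2(s)\to0$.}
Let $\lambda=-\liminf_{s\to\infty}\inf_{y,i,\nu}\partial_\nu^2w_i$, and suppose that $\lambda>0$. Choose $i$, $\nu$ and $(y_n,s_n)$ with $s_n\to\infty$ and $\partial_\nu^2w_i(y_n,s_n)\to-\lambda$. The functions $w_j^n(y,s)=w_j(y+y_ne^{s/2},s_n+s)$ solve \eqref{w}. By Lemma \ref{lem:reg} and \eqref{H1}, along a subsequence, $e^{w_j^n}\to\Phi_j\in[0,1]$ and $\partial_\nu^2w_j^n+\lambda\to\chi_j\ge0$, locally smoothly. Moreover $\chi_i(0,0)=0$ and
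$$(\partial_s-\Lc_i+1)\chi_i\ge\Phi_{i'}\chi_{i'}+\lambda(1-\Phi_{i'})\ge0.$$
By the strong maximum principle, $\chi_i=0$ for $s\le0$, whence $\Phi_{i'}=1$ and $\chi_{i'}=0$ there. But $\Phi_{i'}=1$ means that $w_{i'}^n\to0$, so $\chi_{i'}=\lambda$, a contradiction.

Thus $\nabla^2w_i\ge-o(1)I$, and $e^{w_i}|\nabla w_i|\to0$ uniformly by \eqref{Gl}. The equation
\begin{equation}\label{grad}
(\partial_s-\Lc_i+\tfrac12)\partial_\nu w_i=e^{w_{i'}}\partial_\nu w_{i'}
\end{equation}
gives $D_1\to0$. Since $D_3$ is bounded, $D_2\to0$ by interpolation.

\smallskip
\noindent\textit{Step 2: A slowly varying majorant.}
Let $\gamma=\frac1{100}$ and define $\ep>0$ by
\begin{equation}\label{eps}
\ep(s)^2=\sup_{s'\ge s_1}\big(D_2(s')+s'^{-2}\big)e^{-2\gamma|s-s'|}.
\end{equation}
Then $\ep\to0$, $\ep\ge1/s$ and $\ep(s')\le e^{\gamma|s-s'|}\ep(s)$. Consequently, a quantity with damping rate larger than $j\gamma$ and source $O(\ep^j)$ is $O(\ep^j)$. We use this repeatedly.

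By \eqref{Gl}, the right-hand side of \eqref{grad} is $O(\ep)$, so $D_1=O(\ep)$. Let $k\ge3$ and suppose that $D_j=O(\ep^j)$ for $j<k$. Then
$$(\partial_s-\Lc_i+\tfrac k2)\partial_\nu^kw_i=e^{w_{i'}}\partial_\nu^kw_{i'}+O(\ep^k),$$
and the maximum principle gives the damping rate $\frac k2-\frac98>k\gamma$. Using also \eqref{Om}, differentiated and integrated along characteristics, we obtain
\begin{equation}\label{Dk}
D_k=O(\ep^k)\quad(k\ge1),\qquad\|\nabla^k\Omega\|_\infty=O(\ep^{k+2})\quad(k\ge0).
\end{equation}

Fix $K\ge2$. On $\{G\le K\}$, \eqref{Dk} gives for all $k\ge0$
\begin{equation}\label{onK}
\nabla^kG=O(\ep^k),\qquad\nabla^k\omega=O(\ep^{k+2}),\qquad\nabla^kR=O(\ep^{k+2}).
\end{equation}
In particular $\Dc G>0$ on $\{G=K\}$ for large $s$. So backward characteristics that start in $\{G\le K\}$ stay there, down to a fixed time. From $(\Dc+\frac k2-1)\nabla^kG=\nabla^kR$ we get the improved bound
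\begin{equation}\label{G3}
\nabla^kG=O(\ep^{k+2})\quad\text{on }\{G\le K\},\qquad k\ge3.
\end{equation}
At $y=0$, the bounded quantities $G-1$ and $\nabla G$ solve ODEs with growth rates $1$ and $\frac12$. Integrating from $s=\infty$ gives
\begin{equation}\label{G0}
G(0,s)=1+O(\ep^2),\qquad\nabla G(0,s)=O(\ep^3).
\end{equation}
It follows that
\begin{equation}\label{quad}
\tfrac12\nabla^2\big(|\nabla G|^2/G\big)(0,s)=4B^2/G(0,s)+O(\ep^8).
\end{equation}
The other terms of $R$ have Hessian $O(\ep^6)$ at $0$. Therefore
\begin{equation}\label{B}
B'=-4dB^2+O(\ep^6).
\end{equation}
In particular $B'=o(\ep^2)$, so that, uniformly for $s'\ge s/2$,
\begin{equation}\label{var}
e^{-2\gamma|s-s'|}|B(s')|\le|B(s)|+o(\ep(s)^2).
\end{equation}
Here $|B|$ is the operator norm.

\smallskip
\noindent\textit{Step 3: The majorant is controlled by $B$.}
We show that
\begin{equation}\label{close}
\ep^2\le C(|B|+s^{-2}).
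\end{equation}
Suppose first that $G(y,s)\le21$, and let $\rho=\ep^{-5/3}$. By \eqref{H2} and \eqref{G3}, we have $0<G\le22$ and $|\nabla^3G|\le C\rho^{-3}$ on the ball $\{|y'|\le|y|\}$. We claim that
$$|\nabla G(y)|^2+|\nabla^2G(y)|\le C\Theta,\qquad\Theta=|B|+\rho^{-2}.$$
If $|y|\ge\rho$, this follows by interpolation on a ball of radius $\rho$ that contains $y$ and lies in the former ball. If $|y|<\rho$, then $|\nabla^2G|\le C\Theta$ on $\{|y'|\le|y|\}$. The gradient bound then follows from \eqref{G0} when $|y|\le\Theta^{-1/2}$, and by interpolation on a ball of radius $\Theta^{-1/2}$ otherwise. With \eqref{onK} and $G\ge\frac89$, we deduce that
\begin{equation}\label{core}
|\nabla^2w_i|\le C|B|+o(\ep^2)\quad\text{on }\{G\le21\}.
\end{equation}

On $\{G>21\}$ we have $e^{w_j}\le G^{-1}+|\Omega|\le\frac1{20}$ for $j=1,2$ and large $s$. There, by \eqref{Gl} and \eqref{Dk},
$$|(\Dc+1)\partial_\nu^2w_i|\le e^{w_{i'}}(3-2w_{i'})D_2+CD_4\le\tfrac12\ep^2.$$
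Follow the characteristic backward until it meets $\{G\le21\}$ or the time $s/2$. By \eqref{var} and \eqref{core}, we find $D_2\le C|B|+\frac23\ep^2$ for large $s$.

Finally, since $\ep\ge1/s$, the supremum in \eqref{eps} is attained at some $s'=s+O(\ln s)$. The last bound at $s'$, together with \eqref{var}, gives $\ep^2\le C|B|+(\frac23+o(1))\ep^2+4s^{-2}$. This proves \eqref{close}.

\subsection{The dynamics of $B$.}

\noindent\textit{Step 4: $sB\to bI$.}
Consider large times at which $|B|\ge1/s$. By \eqref{B} and \eqref{close}, every eigenvalue $\lambda$ of $B$ with $|\lambda|\ge|B|/2$ then satisfies $\lambda'\le-2d\lambda^2$ almost everywhere. If $-|B|$ were an eigenvalue at such a time, it would remain dominant and grow in modulus forever, whereas $B\to0$. So $|B|'\le-2d|B|^2$ at these times. Hence $|B|=O(1/s)$ and $\ep^2=O(1/s)$, which gives the claimed bounds on $D_k$.

In particular, $G$ is bounded for $|y|\le K\sqrt s$. By Taylor's formula and \eqref{onK}--\eqref{G0},
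\begin{equation}\label{Tay}
e^{-w_i}=1+y\cdot By+O(1/s)\qquad\text{for }|y|\le K\sqrt s.
\end{equation}
Under \eqref{P}, this forces $sB\to bI$.

Under \eqref{R}, we have $sB=YI$, where $Y$ is bounded and $sY'=Y-4dY^2+O(1/s)$. So $Y\to b$ or $Y\to0$. Suppose that $Y\to0$, and let $Y^*(s)=\sup_{s'\ge s}|Y(s')|$. Integrating \eqref{B} from infinity gives $Y^*\le4d(Y^*)^2+C/s$, so $B=O(s^{-2})$. Then $\ep^2=O(s^{-2})$ by \eqref{close}, and therefore $1-e^{w_i}\le Cs^{-2}(1+r^2)$, where $r=|y|$.

The positive functions $P_i=-\partial_rw_i/r$ solve the cooperative system
$$\partial_sP_i=\Lc_iP_i-P_i+e^{w_{i'}}P_{i'},$$
where $\Lc_i$ now acts on radial functions in $\mathbb R^{N+2}$. Let $\underline P=A(s)(1-s^{-3/2}r^2)$, with $A>0$ and $A'=-\big(2(N+2)\bar d+1\big)s^{-3/2}A$. For $r^2\le s^{3/2}$ and large $s$,
$$\frac1A(\partial_s-\Lc_i+1-e^{w_{i'}})\underline P\le-s^{-3/2}(1+r^2)+Cs^{-2}(1+r^2)\le0.$$
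If $A$ is small at a large initial time, comparison gives $P_i(0,s)\ge A(s)\ge A(\infty)>0$. This contradicts $D_2\to0$. So $sB\to bI$ in both cases.

\smallskip
\noindent\textit{Step 5: The cubic term.}
Let $\beta=b/s$ and $X=\beta|y|^2$. By \eqref{B}, $(B^{-1})'=4dI+O(1/s)$, so $B=\beta I+O(s^{-2}\ln s)$. Write $f=\Oc(g(s))$ if $|\nabla^kf|\le C_kg(s)s^{-k/2}$ for all $k\ge0$ and $|y|\le\sqrt s$. This region is invariant under backward characteristics. By \eqref{onK}--\eqref{G0},
$$G=1+X+\Oc\Big(\frac{\ln s}s\Big),\qquad R=d\beta\Big(2N-\frac{4X}{1+X}\Big)+\Oc\Big(\frac{\ln s}{s^2}\Big).$$
Inserting this expression of $R$ in the ODEs for $G(0,s)$ and $\nabla^4G(0,s)$, we get
$$G(0,s)=1-2Nd\beta+O\Big(\frac{\ln s}{s^2}\Big),\qquad\nabla^4G(0,s)=4d\beta^3\,\nabla^4|y|^4+O\Big(\frac{\ln s}{s^4}\Big).$$
Next, \eqref{Om} reads
$$(\Dc+1)\Omega=2\delta\beta\Big(-\frac{2N}{(1+X)^2}+\frac{4X}{(1+X)^3}\Big)+\Oc\Big(\frac{\ln s}{s^2}\Big).$$
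For smooth $f$ we have $(\Dc+1)(\beta f(X))=\beta(Xf)'+\Oc(s^{-2})$, and the bracket above equals $(Xf)'$ for $f=-\frac{2N}{1+X}+\frac{2X}{(1+X)^2}$. Integration along characteristics gives $\Omega=2\delta\beta f(X)+\Oc(s^{-2}\ln s)$, that is,
$$\omega=\delta\beta\Big(-2N+\frac{2X}{1+X}\Big)+\Oc\Big(\frac{\ln s}{s^2}\Big).$$
Using \eqref{quad}, we can now list the contributions to $B'=\frac12\nabla^2R(0,s)$, up to $O(s^{-4}\ln s)$:
\begin{align*}
1-\cosh\omega&:\quad4N\delta^2\beta^3I,&
d\Delta G&:\quad16(N+2)d^2\beta^3I,\\
-d|\nabla G|^2/G&:\quad-4dB^2-8Nd^2\beta^3I,&
-\delta G\Delta\omega&:\quad(4N+16)\delta^2\beta^3I.
\end{align*}
The coefficients of $\beta^3I$ add up to $8(N+4)d^2+8(N+2)\delta^2=16d^2(1+\kappa)$. Hence
$$(B^{-1})'=4d\Big(1-\frac{1+\kappa}s\Big)I+O\Big(\frac{\ln s}{s^2}\Big),\qquad bB^{-1}=\big(s-(1+\kappa)\ln s\big)I+O(1).$$
Together with \eqref{Tay}, this proves Proposition \ref{pr:inner}.\qed

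\section{The criterion for the ODE rate.}\label{sec:crit}

We prove Proposition \ref{pr:crit}.

\smallskip
\noindent\textit{Step 1: The blowup is of type I.}
By \eqref{lap} and comparison, $J_i=\Delta u_i+C_0h_i\ge0$ for some constant $C_0$. Let $U_i(t)=u_i(0,t)$. Since $-C_0h_i\le\Delta u_i\le0$ at $x=0$, \eqref{crit} yields
$$c\,e^{U_{i'}}-C\le U_i'\le e^{U_{i'}}.$$
So the functions $V_i=U_i+Ct$ are increasing near $T$, and $V_i'$ is comparable to $e^{V_{i'}}$. Then $(e^{V_1})'$ and $(e^{V_2})'$ are comparable. Hence so are $e^{V_1}$ and $e^{V_2}$, and both tend to infinity. It follows that $-(e^{-V_i})'$ lies between two positive constants, so $w_i(0,s)$ is bounded. By monotonicity in $|x|$, Lemma \ref{lem:reg} and \eqref{crit},
\begin{equation}\label{typeI}
-C(1+|y|)\le w_i\le C,\qquad D_k\le C_k,\qquad h_i\le\frac C{T-t}.
\end{equation}

\noindent\textit{Step 2: $\Delta w_i(0,s)\to0$.}
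Otherwise $\Delta w_i(0,s_n)\le-c$ for some $i$ and some sequence with $s_{n+1}\ge s_n+1$. By radial symmetry and \eqref{typeI}, there is a small $r>0$ such that
$$e^{w_i}|\nabla w_i|^2\ge c\quad\text{on }\{r\le|y|\le2r\}\times[s_n,s_n+r]\quad\text{for all }n.$$
Let $J^n$ solve, with zero initial data, the system $\Pc J^n=F^n$, where $F^n$ is the right-hand side of \eqref{lap} restricted to $s_n\le s<s_n+1$. By comparison, $J\ge\sum_nJ^n$ and $J^n\ge0$.

Let $t_n=T-e^{-s_n-1}$. Apply Duhamel's formula first to $J^n_{i'}$ and then to $J^n_i$, using the lower bound in \eqref{typeI}. This shows that both components of $J^n(t_n)$ are at least $c/(T-t_n)$ for $|x|^2\le4N\bar d(T-t_n)$. Hence $J^n\ge c_1\phi_nh$ on $\RN$ at time $t_n$, where $c_1>0$ is independent of $n$ and
$$\phi_n=1-\frac{|x|^2+2N\bar d(t-t_n)}{4N\bar d(T-t_n)}.$$
By Lemma \ref{lem:prod} this inequality persists, so $J^n(0,t)\ge\frac{c_1}2h(0,t)$ for $t_n\le t<T$. Summing over the first $n$ indices gives
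$$C_0h(0,t_n)\ge J(0,t_n)\ge\tfrac12nc_1h(0,t_n),$$
which is absurd for large $n$.

\smallskip
\noindent\textit{Step 3: Conclusion.}
By \eqref{Om} and Step 2, $\Omega(0,s)\to0$. The bounded function $W=w_i(0,\cdot)$ therefore satisfies $W'=e^W-1+o(1)$, which forces $W\to0$.\qed

\section{The one dimensional case.}\label{sec:1d}

We prove Proposition \ref{pr:1d}. Exchanging the indices if necessary, we assume that $d_1\ge d_2$. In this section ``decreasing'' means radial and nonincreasing in $|x|$.

Let $\Gamma_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$, and let $\Kc_\tau$ be the cone of functions $\Gamma_\tau\phi$ with $\phi\ge0$ decreasing. These cones increase with $\tau$ and are stable under multiplication by nonnegative decreasing functions. Also $\Gamma_r*\Kc_\tau\subset\Kc_{\tau+r}$, because
\begin{equation}\label{cone}
\Gamma_r*(\Gamma_\tau\phi)(x)=\Gamma_{\tau+r}(x)\,\big(\Gamma_{\tau r/(\tau+r)}*\phi\big)\Big(\frac{\tau x}{\tau+r}\Big).
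\end{equation}
The same identity holds for the heat kernel in any dimension. We often use that $\sqrt\tau\,\Gamma_\tau(x)$ is nondecreasing in $\tau$.

\subsection{Selection of a good time.}
Let $\bar u_i(t)=\int u_i(t)\Gamma_{d_i(T-t)}\,dx$. Then $\bar u_i'=\int e^{u_{i'}}\Gamma_{d_i(T-t)}\,dx>0$. Since $\int e^{u_1}\Gamma_\tau\,dx$ is nonincreasing in $\tau$, Jensen's inequality gives
\begin{equation}\label{jen}
\bar u_1'\ge\sqrt{d_2/d_1}\,e^{\bar u_2},\qquad\bar u_2'\ge e^{\bar u_1}.
\end{equation}
The mean $m=(\bar u_1+\bar u_2)/2$ satisfies $m'\ge ce^m$ on $[0,T)$. So $m\le s+C$, and $\bar u_i\le2s+C$. Integrating \eqref{jen} over $(t,\frac{t+T}2)$ then gives $(T-t)e^{\bar u_i}\le Cs$, that is, $\bar u_i\le s+\ln s+C$ for large $s$.

Let $\eta\in(0,\frac14)$ be small. The function $(1+\eta)\bar u_1+(1-2\eta)\bar u_2-2s$ tends to $-\infty$. We can therefore choose $t_0$, with $\lambda^2:=T-t_0\le\eta^2$, at which it does not exceed any of its earlier values. We replace $u_i$ by $u_i(\lambda x,t_0+\lambda^2t)+2\ln\lambda$. The solution now lives on an interval $[-H,1)$, where $H\to\infty$ as $\eta\to0$, and
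\begin{equation}\label{old}
|\partial_x^2u_i(\cdot,-H)|\le C_1\eta^2,
\end{equation}
with $C_1$ independent of $\eta$. It suffices to prove \eqref{crit} for this rescaled solution, for one value of $\eta$, with $h$ starting at the new time $0$.

For past times $t=-r$, put $\sigma=\ln(1+r)$ and $\theta=1-e^{-\sigma}=\frac r{1+r}$. Let $M_i=\bar u_i(0)-\bar u_i(-r)$, extended as a constant for $r>H$. Then
\begin{equation}\label{M}
dM_i=\Big(\int e^{u_{i'}(-r)}\Gamma_{d_i(1+r)}\,dx\Big)dr\quad(r<H),\qquad(1+\eta)M_1+(1-2\eta)M_2\le2\sigma.
\end{equation}
Define two measures in the variable $\theta\in[0,1)$, and a number $\zeta$, by
$$dm_1=\tfrac{1+\eta}2e^{-\sigma}dM_1,\qquad dm_2=\tfrac{1-2\eta}2e^{-\sigma}dM_2,\qquad\zeta=m_1([0,1)).$$
By \eqref{M} and an integration by parts, $(m_1+m_2)([0,\theta])\le\theta$. Hence $\zeta\le1$, and for every nonincreasing function $Q\ge0$,
\begin{equation}\label{bath}
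\int Q\,dm_1\le\int_0^\zeta Q\,d\theta,\qquad\int Q\,dm_2\le\int_0^{1-\zeta}Q\,d\theta.
\end{equation}

Finally let $A=\sqrt{d_2/d_1}\,e^{\bar u_2(0)}$. By \eqref{jen}, $dM_1/d\sigma\ge Ae^{\sigma-M_2}$ for $r<H$, and by \eqref{M}, $M_1+M_2\le(2+8\eta)\sigma$. So $-\frac d{d\sigma}e^{-M_1}\ge Ae^{-(1+8\eta)\sigma}$, which gives
\begin{equation}\label{A}
e^{-M_1}\le1-\frac{A\theta}{1+8\eta}\qquad\text{for }\theta<\frac H{1+H}.
\end{equation}

\subsection{The adjoint flow.}
Fix $k\in\{1,2\}$ and $t_1\in[\frac12,1)$. No constant below depends on $k$ or $t_1$. For $0\le t<t_1$, define $\psi_1,\psi_2$ by
\begin{equation}\label{psi}
\psi_i(t)=\mathbf 1_{\{i=k\}}\Gamma_{d_i(t_1-t)}+\int_t^{t_1}\Gamma_{d_i(\tau-t)}*j_i(\tau)\,d\tau,\qquad j_i=e^{u_i}\psi_{i'}.
\end{equation}
This is the solution of the system adjoint to $\Pc\xi=0$, with a Dirac mass in the $k$-th component at time $t_1$. By Picard iteration, $\psi_i(t)$ and $j_i(t)$ belong to $\Kc_{d_1(1-t)}$.

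Write $\iint$ for the integral over $x\in\mathbb R$ and $\tau\in(0,t_1)$, and set $n_i=\iint j_i$. If $\Pc\xi=0$, then $\xi_k(0,t_1)=\sum_i\int\xi_i(0)\psi_i(0)\,dx$. Taking $\xi=h$, and then $\xi=Z/2$ with $t_*=0$, we find
\begin{equation}\label{dual}
h_k(0,t_1)=1+n_1+n_2,\qquad t_1\partial_tu_k(0,t_1)\ge I_1+I_2-C,
\end{equation}
where
$$I_i=\iint j_i(\tau)\;\Gamma_{d_i\tau}*\Big(1+\frac x2\partial_xu_i(\cdot,0)\Big).$$
Our goal is to prove that $I_1+I_2\ge cn_1-C$ and $n_2\le C(1+n_1)$.

\subsection{The component with the faster diffusion.}

\begin{lemma}\label{lem:fast}
We have $I_1\ge\iint(1-S(\tau))j_1$, where
$$S(\tau)=\frac{\min(\sqrt\zeta,\ \zeta/\sqrt\tau)}{1+\eta}+C_1d_1\eta^2.$$
\end{lemma}

\begin{proof}
Rescaling $x$, we may take $d_1=1$. Fix $\tau$. The probability density $\chi=\Gamma_\tau*j_1(\tau)/\int j_1(\tau)\,dx$ has the form $\chi=\Gamma_1\phi$ with $\phi$ decreasing. Moreover $\phi(0)\le\tau^{-1/2}$, because $\chi(0)\le\Gamma_\tau(0)$. We must show that $-\frac12\int x\chi\,\partial_xu_1(0)\,dx\le S(\tau)$. Write
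$$u_1(0)=\Gamma_H*u_1(-H)+\int_0^H\Gamma_r*F_r\,dr,\qquad F_r=e^{u_2(-r)}.$$
Since $\int x^2\chi\le2$, the first term contributes at most $C_1\eta^2$, by \eqref{old}.

Let $g=\Gamma_r*(x\chi)$. Then $g/x$ is the heat evolution of the radial function $\chi$ in $\mathbb R^3$. By \eqref{cone} in dimension three, $g=x\Gamma_{1+r}\tilde\phi$ with $\tilde\phi$ decreasing. Computing $g'(0)$, we find
$$\tilde\phi(0)=\sqrt{4\pi(1+r)}\int\frac{x^2}{2r}\Gamma_r\Gamma_1\phi\,dx=e^{-\sigma}Q(\theta),\qquad Q(\theta)=\int\frac{x^2}{2\theta}\Gamma_\theta\phi\,dx.$$
As $-xF_r'\ge0$,
$$-\int x\chi\,(\Gamma_r*F_r)'=-\int F_r'g\le\tilde\phi(0)\int F_r\,(x\Gamma_{1+r})'\le\tilde\phi(0)\int F_r\Gamma_{1+r}.$$
By \eqref{M}, the second term therefore contributes at most $\frac1{1+\eta}\int Q\,dm_1$.

Now $Q(\theta)=\int\frac{x^2}2\Gamma_1(x)\phi(\sqrt\theta x)\,dx$ is nonincreasing, and $Q\le\phi(0)\le\tau^{-1/2}$. Furthermore, $\Phi(\theta)=\int\Gamma_\theta\phi$ is nonincreasing and $\sqrt\theta\,\Phi(\theta)\le\Phi(1)=1$. Since $Q=\Phi+2\theta\Phi'\le(\theta\Phi)'$, we get $\int_0^\zeta Q\le\min(\sqrt\zeta,\zeta/\sqrt\tau)$. The lemma follows from \eqref{bath}.
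\end{proof}

\subsection{The component with the slower diffusion.}
The previous argument does not apply to $I_2$, because $\psi_2$ may be much wider than the heat kernel of $u_2$. We use instead the factor $e^{u_2}$ in $j_2$. For $0<\tau\le1$ let
$$V_\tau=\Gamma_{d_2\tau}*u_2(0),\qquad\Lambda(\tau)=\sup_x\big(-d_2\tau V_\tau''\big),\qquad\alpha=\sup_\tau\big(\Lambda(\tau)-\tfrac12\big)_+.$$
Set $E(\tau)=(\Lambda(\tau)-\frac12)\Lambda(\tau)^{-1/2}\tau^{-\alpha}$ if $\Lambda(\tau)>\frac12$, and $E(\tau)=0$ otherwise. Finally, for $0\le\vartheta\le1$ define
\begin{equation}\label{L}
L(\tau,\vartheta)=\int_0^\vartheta\frac{\tau\,d\theta}{(\tau+(1-\tau)\theta)^{3/2}}.
\end{equation}

\begin{lemma}\label{lem:slow}
We have $n_2\le C(1+n_1)$ and
\begin{equation}\label{Lam}
\Lambda(\tau)\le\frac{L(\tau,1-\zeta)}{1-2\eta}+C_1d_2\eta^2.
\end{equation}
Moreover, with $E^*=\sup_\tau E(\tau)$,
\begin{equation}\label{I2}
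I_2\ge-\iint\big(\alpha+\sqrt2AE^*\sqrt\tau\big)j_1-\sqrt2AE^*.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Proof of \eqref{Lam}.} We have $-\Gamma_\rho''\le\Gamma_\rho/(2\rho)$, and $\Gamma_\rho*e^{u_1}$ is maximal at $0$. Hence
$$-d_2\tau\big(\Gamma_{d_2(\tau+r)}*e^{u_1(-r)}\big)''\le\frac\tau{2(\tau+r)}\Big(\frac{1+r}{\tau+r}\Big)^{1/2}\int e^{u_1(-r)}\Gamma_{d_2(1+r)}\,dx.$$
Insert this in Duhamel's formula for $u_2(0)$, and note that $\frac{\tau+r}{1+r}=\tau+(1-\tau)\theta$. Then \eqref{old}--\eqref{bath} give \eqref{Lam}.

\smallskip
\noindent\textit{Step 2: The sources at positive times.} Write $u_2(\tau)=V_\tau+W_\tau$, where
$$W_\tau=\int_0^\tau\Gamma_{d_2(\tau-t)}*e^{u_1(t)}\,dt$$
is nonnegative and decreasing. Thus $j_2=e^{V+W}\psi_1$. By Fubini's theorem and \eqref{psi},
\begin{equation}\label{Wj}
\iint Wj_2\le\iint e^{u_1}\psi_2=n_1.
\end{equation}
We have $e^W\le1+We^W$, $V\le u_2(0,0)$ and $\int\psi_1\,dx\le1+n_1$. So $n_2\le C(1+n_1)$.

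Next,
$$\Gamma_{d_2\tau}*\Big(1+\frac x2\partial_xu_2(0)\Big)=1+\frac x2V_\tau'+d_2\tau V_\tau''.$$
Since $e^W\psi_1$ is decreasing, $\int xV'j_2\,dx=-\int e^V(xe^W\psi_1)'dx\ge-\int j_2\,dx$. Therefore $I_2\ge-\iint fj_2$, where $f=-d_2\tau V_\tau''-\frac12\le\alpha$. As $fe^W\le f+\alpha We^W$, \eqref{Wj} gives
\begin{equation}\label{I2a}
-I_2\le\alpha n_1+\iint fe^V\psi_1.
\end{equation}

\noindent\textit{Step 3: The last integral.} Fix $\tau$. If $\Lambda=\Lambda(\tau)\le\frac12$, then $f\le0$. Otherwise $f\le(1-\frac1{2\Lambda})(-d_2\tau V'')$. The function $Y=V(0)-V$ satisfies $Y'^2\le2\Lambda Y/(d_2\tau)$. Hence, for $\rho>0$ and $Y_0=Y(\rho)$,
\begin{align*}
\int_0^\rho Y''e^{-Y}dx&=Y'(\rho)e^{-Y_0}+\int_0^\rho Y'^2e^{-Y}dx\\
&\le\sqrt{\frac{2\Lambda}{d_2\tau}}\Big(\sqrt{Y_0}\,e^{-Y_0}+\int_0^{Y_0}\sqrt Ye^{-Y}dY\Big)\le\sqrt{\frac{2\Lambda}{d_2\tau}}\,\frac{\sqrt\pi}2,
\end{align*}
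because the bracket is increasing in $Y_0$.

We also have $V_1(0)=\bar u_2(0)$ and $\partial_\tau V_\tau(0)\ge-(\frac12+\alpha)/\tau$, so that $\sqrt\tau\,e^{V_\tau(0)}\le\tau^{-\alpha}e^{\bar u_2(0)}$. Altogether, in all cases,
$$\int_{-\rho}^\rho fe^Vdx\le\sqrt{2\pi d_1}\,AE(\tau)\qquad\text{for all }\rho>0.$$
Since $\psi_1$ is decreasing, the layer cake formula gives $\int fe^V\psi_1\,dx\le\sqrt{2\pi d_1}\,AE^*\psi_1(0,\tau)$. Finally, by \eqref{psi},
$$\int_0^{t_1}\psi_1(0,\tau)\,d\tau\le\frac1{\sqrt{\pi d_1}}\Big(1+\iint\sqrt\tau\,j_1\Big).$$
With \eqref{I2a}, this proves \eqref{I2}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{pr:1d}.}
By \eqref{dual} and Lemmas \ref{lem:fast} and \ref{lem:slow}, it suffices to find $\eta$ such that
\begin{equation}\label{goal}
\sup_{0<\tau\le1}\big(S(\tau)+\alpha+\sqrt2AE^*\sqrt\tau\big)<1.
\end{equation}
The numbers $\zeta$, $\alpha$, $A$ stay bounded as $\eta\to0$, by \eqref{A} and \eqref{Lam}. Let $\eta\to0$ along a sequence for which they converge to $\zeta_*,\alpha_*,A_*$.

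If $\zeta_*>\frac58$, then \eqref{Lam} and Lemma \ref{lem:num}$(i)$ give $\Lambda<\frac12$ for small $\eta$. So $\alpha=E^*=0$, and \eqref{goal} holds because $S\le\frac1{1+\eta}+C_1d_1\eta^2<1$.

Suppose that $\zeta_*\le\frac58$. The same two facts give
$$\big(\tfrac12+\alpha_*\big)^2\le(1-\zeta_*)\max\big(1-\zeta_*,\tfrac23\big),\qquad\Lambda(\tau)\le\frac{2\sqrt\tau}{1+\sqrt\tau}+o(1),$$
uniformly in $\tau$. In particular $E(\tau)=0$ unless $\tau\ge\frac19-o(1)$. By Lemma \ref{lem:num}$(ii)$ and uniform continuity, $E^*\le\frac53\alpha_*+o(1)$.

Next, $\zeta=\frac{1+\eta}2\int_0^1M_1\,d\theta$. So \eqref{A} and Fatou's lemma give $A_*\le1$ and $2\zeta_*\ge-\int_0^1\ln(1-A_*\theta)\,d\theta$. Therefore
$$A_*\big(\tfrac12-\zeta_*\big)\le-\tfrac12(1-A_*)\ln(1-A_*)\le\frac1{2e}.$$
By Lemma \ref{lem:num}$(iii)$, the left-hand side of \eqref{goal} is at most $0.996+o(1)$. This proves \eqref{goal} for some small $\eta$, and hence Proposition \ref{pr:1d}.\qed

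\appendix
\section{Some elementary inequalities.}

\begin{lemma}\label{lem:num}
Let $0<\tau\le1$, and let $L$ be defined by \eqref{L}.

\noindent$(i)$ For $0\le\vartheta\le1$, we have $L(\tau,\vartheta)\le\frac{2\sqrt\tau}{1+\sqrt\tau}$ and $L(\tau,\vartheta)^2\le\vartheta\max(\vartheta,\frac23)$.

\noindent$(ii)$ If $0\le\alpha\le\frac12$ and $\frac12\le\Lambda\le\min\big(\frac12+\alpha,\frac{2\sqrt\tau}{1+\sqrt\tau}\big)$, then $(\Lambda-\frac12)\Lambda^{-1/2}\tau^{-\alpha}\le\frac53\alpha$.

\noindent$(iii)$ Let $\zeta,A\in[0,1]$ and $\alpha\ge0$ satisfy $(\frac12+\alpha)^2\le(1-\zeta)\max(1-\zeta,\frac23)$ and $A(\frac12-\zeta)\le\frac1{2e}$. Then
$$\min\big(\sqrt\zeta,\ \zeta/\sqrt\tau\big)+\alpha+\tfrac{5\sqrt2}3A\alpha\sqrt\tau\le0.996.$$
\end{lemma}

\begin{proof}
$(i)$ Let $\rho=(1-\vartheta+\vartheta/\tau)^{1/2}\ge1$. Direct integration gives
$$L^2=\vartheta\,P(\vartheta,\rho),\qquad P(\vartheta,\rho)=\frac{4(\vartheta+\rho^2-1)}{\rho^2(1+\rho)^2}.$$
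The first bound is the value of $L$ at $\vartheta=1$. The inequality $P(\frac23,\rho)\le\frac23$ is equivalent to $(\rho-1)^2(\rho^2+4\rho+2)\ge0$. Since $0\le\partial_\vartheta P\le1$ for fixed $\rho$, we get $P\le\max(\vartheta,\frac23)$.

\smallskip
\noindent$(ii)$ We have $\Lambda\le1$ and $\tau^{-1/2}\le1+2(1-\Lambda)/\Lambda$. By Bernoulli's inequality, $\tau^{-\alpha}\le1+4\alpha(1-\Lambda)/\Lambda$. As $\Lambda-\frac12\le\alpha$, the quantity to be bounded is at most
$$\alpha\Lambda^{-3/2}\big(\Lambda+4(\Lambda-\tfrac12)(1-\Lambda)\big)=\alpha\Lambda^{-3/2}(7\Lambda-4\Lambda^2-2).$$
It remains to add the inequalities $5\Lambda-4\Lambda^2\le\frac{25}{16}$ and $2\Lambda-\frac53\Lambda^{3/2}\le\frac{32}{75}$, and to note that $\frac{25}{16}+\frac{32}{75}<2$.

\smallskip
\noindent$(iii)$ Let $K=\frac{5\sqrt2}3A\alpha\le2.36A\alpha$. As a function of $\sqrt\tau$, the left-hand side is nondecreasing on $(0,\sqrt\zeta]$ and convex on $[\sqrt\zeta,1]$. So it is at most $\max(T_1,T_2)$, where
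$$T_1=\zeta+\alpha+K,\qquad T_2=\sqrt\zeta\,(1+K)+\alpha.$$
If $\zeta\le\frac13$, then $\alpha\le\frac12-\zeta$ and $K\le\frac{2.36}{2e}<0.435$. Hence $T_1\le0.935$ and
$$T_2\le1.435\sqrt\zeta+\tfrac12-\zeta\le\tfrac{1.435}{\sqrt3}+\tfrac16<0.996.$$
If $\zeta\ge\frac13$, then $\alpha\le\frac16$, $K\le2.36\alpha$ and
$$\zeta\le\tfrac58-\tfrac32\alpha-\tfrac32\alpha^2=3\big(\tfrac12-\alpha\big)^2-\tfrac92\big(\alpha-\tfrac16\big)^2.$$
Hence $T_1\le\frac58+1.86\alpha\le0.935$ and
\[T_2\le\sqrt3\big(\tfrac12-\alpha\big)(1+2.36\alpha)+\alpha\le0.867+1.32\alpha-4\alpha^2<0.98.\qedhere\]
\end{proof}

\end{document}
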